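\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}

\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\gG}{\mathcal G}
\newcommand{\fF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[Global uniqueness in distorted growth economies]
{Global uniqueness of equilibrium in\\ distorted growth economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give conditions under which a stochastic growth economy with taxes or
externalities has at most one competitive equilibrium, history-dependent and
sunspot equilibria included. The main requirement is that the private return on
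capital not exceed the social return. Shocks, capital and utility can all be
unbounded. In the Benhabib--Farmer model we locate the exact boundary between
global uniqueness and multiplicity. Under further conditions, the equilibrium
exists, is Markov, and is the limit of iteration with a contraction of modulus
$\sqrt\beta$, where $\beta$ is the discount factor.
\end{abstract}

\maketitle

\section{Introduction}

Taxes, markups and externalities break the link between competitive equilibrium
and optimal planning, and with it the concavity argument that makes equilibrium
unique in the stochastic growth model. Distorted versions of that model are
nevertheless a basic tool of quantitative macroeconomics. Uniqueness is usually
checked by counting eigenvalues at a steady state, a test that says nothing
about paths that leave its neighborhood. The gap matters: \citet{CW} find real
business cycle economies in which the steady state is a saddle and yet is
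surrounded by equilibrium cycles. This leaves the question of when the nonlinear
stochastic model has only one equilibrium, once history dependence, sunspots and
large fluctuations are all admitted.

We answer this question for three standard economies with one capital good and
a representative household. With fixed labor, there is at most one equilibrium
whenever the private return on capital is nonincreasing in capital and does not
exceed the social return. The conclusion extends to the real business cycle
model with elastic labor, stochastic taxes and a broad class of nonseparable
preferences. In the logarithmic model of \citet{BF}, where returns need not
diminish, equilibrium is globally unique when labor supply is steeper than
aggregate labor demand, and uniqueness fails when the slopes are reversed. The
uniqueness results hold for arbitrary shock processes. Under an additional bound
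we also obtain existence and show that time iteration is a contraction.

The closest earlier work is the monotone operator theory of \citet{C91,C00} and
\citet{GH}. It was extended to elastic labor by \citet{C97} and \citet{DMR},
and to unbounded growth by \citet{MR}. Uniqueness in this literature means
uniqueness of a fixed point within a given class of stationary policy functions.
That does not exclude other equilibria, and the choice of class can be decisive
\citep{Santos,DRW}. Our uniqueness theorem compares equilibria as stochastic
processes, so it involves no such class. Our convergence theorem adds a
geometric rate that is uniform over the state space. Some distorted economies can
instead be recast as modified planning problems \citep{Becker,KLR}, but we do not
require such a representation.

A second literature constructs multiple equilibria. \citet{BF} show that local
indeterminacy in their model requires labor demand to slope upward more steeply
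than labor supply. \citet{CH}, \citet{GL} and \citet{CW} show that local tests
can miss global multiplicity. We establish a limit to this phenomenon: on the
other side of the Benhabib--Farmer slope condition, there is no multiplicity of
any kind.

Our proofs combine several known devices. Products of price and quantity
differences serve as Lyapunov functions in \citet{CS} and \citet{BM}, and yield
uniqueness for forward--backward equations in \citet{PW}. We use only the
positive part of this product, which is what allows for distortions. The metric
we construct from it is related to the function of \citet{Fitz}. \citet{LS} show
that time iteration contracts in the income fluctuation problem when distance is
measured in marginal utility. Finally, \citet{MS} make unbounded Bellman
equations bounded by iterating on expected continuation values. We order the
expectation and decision steps as they do, although for marginal values
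\citep[cf.][]{Carroll}, and we use their integrability condition in
Section~\ref{ss:tax2}.

Section~\ref{s:ex} introduces the three economies, Section~\ref{s:gf} states the
general results, and Section~\ref{s:app} applies them. The longer proofs are in
the appendix.

\section{Example Applications}\label{s:ex}

Throughout, $\beta\in(0,1)$, and $\{z_t\}$ is Markov with stochastic kernel $P$
on a measurable space $\ZZ$. Since $z_t$ can record the date and the history of
shocks, neither stationarity nor finite memory is required. We write $\EE_z$ for
expectation over $z'\sim P(z,\cdot)$. All primitives are jointly measurable.
When two allocations are compared, one carries tildes and $\Delta$ denotes the
difference, as in $\Delta k=k-\tilde k$. Equilibria are interior: consumption,
capital and hours are positive.

\subsection{Application 1: Income Taxes and Externalities}\label{ss:tax}

A household maximizes $\EE\sum_t\beta^t u(c_t)$ subject to
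\begin{equation}\label{eq:bc}
  c_t+k_{t+1}=R_tk_t+y_t \quad\text{and}\quad k_{t+1}\geq0,
\end{equation}
taking the gross return $R_t$ and other income $y_t$ as given. Marginal utility
is continuous and decreases strictly from $\infty$ to $0$. In equilibrium,
$R_t=R(k_t,z_t)$ and total resources are $f(k_t,z_t)$, so other income is
$y(k,z):=f(k,z)-R(k,z)k$. Both $f$ and $R$ are positive and continuous in $k$.
The equilibrium conditions are $k_{t+1}=f(k_t,z_t)-c_t$,
\begin{equation}\label{eq:foc}
  u'(c_t)=\beta\,\EE_t\,u'(c_{t+1})R_{t+1}
  \quad\text{and}\quad
  \beta^t\,\EE\,u'(c_t)k_{t+1}\to0 .
\end{equation}
As usual, household optimality is expressed by the Euler and transversality
conditions.\footnote{These conditions are sufficient by concavity.
Lemma~\ref{l:tvc} records that the transversality condition is necessary when
other income is nonnegative and a mild integrability condition holds.}

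Suppose that $R$ is nonincreasing in $k$ and that, for some $\rho\in(0,1]$,
\begin{equation}\label{eq:ret}
  f(k,z)-f(\tilde k,z)\geq\rho\,R(k,z)(k-\tilde k)
  \quad\text{whenever } k\geq\tilde k .
\end{equation}
When $f$ is continuously differentiable in $k$, it suffices that
$f_k\geq\rho R$. The leading case is $\rho=1$, where the private return is at
most the social return. It covers income taxes, markups and positive
externalities.

Let $\lambda=u'(c)$ be the value of a unit of capital at the end of a period,
and let $\mu=\lambda R$ be its value at the start. Compare two allocations with
the same $z$, with $k\geq\tilde k$ and with $\mu>\tilde\mu$. Since
$R\leq\tilde R$, we have $\lambda>\tilde\lambda$ and
$\Delta\mu\leq R\,\Delta\lambda$. Hence $c<\tilde c$, and \eqref{eq:ret} shows
that next period's capital satisfies $\Delta k'>\rho R\,\Delta k\geq0$.
Therefore
\begin{equation}\label{eq:rect1}
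  \Delta\lambda>0,\qquad \Delta k'>0
  \qquad\text{and}\qquad
  \Delta\lambda\,\Delta k'\geq\rho\,\Delta\mu\,\Delta k .
\end{equation}

The two allocations span a rectangle in the quantity--price plane. When
$\rho=1$, inequality \eqref{eq:rect1} says that its area cannot shrink within
a period. Between periods, the Euler equation multiplies its expected area by at
least $1/\beta$. Transversality rules out growth at that rate, so two equilibria
can never separate. Section~\ref{s:gf} makes this argument precise.

\subsection{Application 2: Elastic Labor and Wedges}\label{ss:rbc}

Now let period utility be $U(c,n)$, defined on $(0,\infty)\times\mathsf N$ for an
interval $\mathsf N\subset[0,\infty)$. It is continuous, strictly concave and
differentiable in $c$, with $U_c>0$. We suppose that, for all
$\lambda,\omega>0$, the problem
\begin{equation}\label{eq:frisch}
  \pi(\lambda,\omega):=\max_{c,n}\,\{U(c,n)-\lambda c+\lambda\omega n\}
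\end{equation}
has a solution, and that leisure is normal, meaning that optimal hours
$n(\lambda,\omega)$ are nondecreasing in $\lambda$.

Output is $F(k,n,z)$. In $(k,n)$, the function $F$ is concave, continuously
differentiable and homogeneous of degree one, with marginal products $r=F_k>0$
and $w=F_n>0$. The household receives the wage $\omega=\theta(z)w$, where
$0<\theta(z)\leq1$. It also receives a gross return $R(r,z)>0$ that is
nondecreasing in $r$. In each period, $(c,n)$ solves \eqref{eq:frisch} at
$\lambda=U_c(c,n)$, and
\[
  k'=(1-\delta)k+F(k,n,z)-c-G(z),
\]
where $\delta\in[0,1]$ and $G$ is government spending. Conditions
\eqref{eq:foc} hold with $U_c$ in place of $u'$.

Set $\vartheta(z):=1$ if $U$ is supermodular and $\vartheta(z):=\theta(z)$
otherwise. Our condition on taxes is that, for each $z$,
\begin{equation}\label{eq:wedge}
  \Theta(r):=1-\delta+\vartheta(z)\,r-R(r,z)
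  \quad\text{is nonnegative and nondecreasing in } r .
\end{equation}
Supermodularity holds for separable utility, and for Cobb--Douglas utility over
consumption and leisure with risk aversion above one. In these cases $\Theta$ is
the tax per unit of capital, so \eqref{eq:wedge} holds for taxes such as
$\tau(z)r$ and $\tau(z)(r-\delta)^+$ with $0\leq\tau(z)<1$. For other
preferences, it holds if rental income is taxed at least as heavily as labor
income.

The reasoning behind \eqref{eq:rect1} is no longer enough, because the economy
with more capital may work so much more that its return is higher. We show in
Section~\ref{ss:rbc2} that \eqref{eq:rect1} itself survives.

\subsection{Application 3: Increasing Returns}\label{ss:bf}

Following \citet{BF}, let period utility be $u(c)-n^{1+\chi}/(1+\chi)$ with
$\chi\geq0$. Here $u$ is as in Section~\ref{ss:tax} and, in addition, twice
continuously differentiable with $u''<0$. Aggregate output is
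\[
  Y=A(z)k^an^b,\qquad A(z)>0,\quad 0<a<1,\quad b>0 .
\]
The household receives the rental rate $\alpha(z)Y/k$ and the wage
$\zeta(z)Y/n$, where $0<\alpha(z)\leq a$ and $\zeta(z)>0$. The remainder of
output is a lump sum transfer. Writing $\ell=u'(c)$, the equilibrium conditions
are \eqref{eq:foc} and
\begin{equation}\label{eq:bf}
  n^{1+\chi}=\zeta\ell Y,\qquad
  R=1-\delta+\alpha Y/k,\qquad
  k'=(1-\delta)k+Y-c,
\end{equation}
where $\delta\in[0,1]$.\footnote{The utilization model of \citet{Wen} also has
this form. Let output have elasticity $a_0\in[\alpha_0,1)$ in utilized capital,
let $\alpha_0$ be the private capital share, and let depreciation be
$e^\psi/\psi$ at utilization rate $e$, with $\psi>1$. Eliminating $e$ and taking
$Y$ to be net output gives \eqref{eq:bf} with $\delta=0$,
$a=a_0(\psi-1)/(\psi-a_0)$ and
$\alpha=\alpha_0(\psi-1)/(\psi-\alpha_0)\leq a$. The labor exponent is
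multiplied by $\psi/(\psi-a_0)$.} In logarithms, labor demand has slope $b-1$
and labor supply has slope $\chi$. Supply is steeper exactly when
\[
  \eta:=\frac{b}{1+\chi}<1 .
\]
In that case, eliminating hours gives
\begin{equation}\label{eq:avg}
  \frac Yk=B(z)\,(\ell k^{\phi_0})^{\varepsilon},
  \quad\text{where}\quad
  \varepsilon:=\frac{\eta}{1-\eta},\quad
  \phi_0:=\frac{a+\eta-1}{\eta}<1
\end{equation}
and $B:=(A\zeta^\eta)^{1/(1-\eta)}$.

If $\phi_0>0$, the return rises with capital at a given $\ell$. We remove this
effect by changing units. Put $\phi:=\max\{\phi_0,0\}$ and
\begin{equation}\label{eq:units}
  x=k^{1-\phi},\quad \mu=\ell Rk^{\phi},\qquad
  x'=(k')^{1-\phi},\quad \lambda=\ell\,(k')^{\phi}.
\end{equation}
Since $k_{t+1}$ is known at date $t$, the Euler equation is still
$\lambda_t=\beta\EE_t\mu_{t+1}$. Since $\lambda x'=\ell k'$, the transversality
condition is also unchanged. In these units the economy will satisfy the
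analogue of \eqref{eq:rect1}.

\section{General Formulation}\label{s:gf}

Each example consists of a within-period map from opening to closing quantities
and prices, an Euler equation and a transversality condition. We now work with
this structure alone.

\subsection{Theory}

For each $z\in\ZZ$, we are given a set $\Gamma(z)\subset(0,\infty)^2$ and a map
\[
  T_z=(X_z,\Lambda_z)\colon\Gamma(z)\to(0,\infty)^2,
  \qquad (x,\mu)\mapsto(x',\lambda).
\]
An \emph{information structure} is a probability space with a filtration
$\{\fF_t\}$ and an adapted process $\{z_t\}$, such that $z_{t+1}$ has conditional
distribution $P(z_t,\cdot)$ given $\fF_t$. The filtration may contain sunspots.
An \emph{equilibrium} from $x_0>0$ is an adapted process
$\{(\mu_t,\lambda_t,x_{t+1})\}$ such that, almost surely,
$(x_t,\mu_t)\in\Gamma(z_t)$ and
\begin{equation}\label{eq:eq}
  (x_{t+1},\lambda_t)=T_{z_t}(x_t,\mu_t),\qquad
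  \lambda_t=\beta\,\EE_t\,\mu_{t+1},\qquad
  \beta^t\,\EE\,\lambda_tx_{t+1}\to0 .
\end{equation}
Equilibria that agree almost surely are identified.

\begin{assumption}\label{a:rect}
There is a $\rho\in(0,1]$ such that, for every $z$ and all points
$(x,\mu),(\tilde x,\tilde\mu)\in\Gamma(z)$ with $x\geq\tilde x$ and
$\mu>\tilde\mu$, their images satisfy
\[
  \Delta\lambda>0,\qquad \Delta x'>0
  \qquad\text{and}\qquad
  \Delta\lambda\,\Delta x'\geq\rho\,\Delta\mu\,\Delta x .
\]
\end{assumption}

When $\rho=1$, this is the only assumption needed for uniqueness. The next one
bounds the value of net withdrawals from the stock from above. The last one is
used only for existence and computation.

\begin{assumption}\label{a:div}
There is a measurable $d\colon\ZZ\to[0,\infty)$ with
$\bar d:=\sup_z\EE_z d(z')<\infty$ such that $\mu x-\lambda x'\leq d(z)$ on
$\Gamma(z)$. We set $\bar q:=\beta\bar d/(1-\beta)$.
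\end{assumption}

\begin{assumption}\label{a:reg}
We have $\Gamma(z)=\{(x,\mu):\mu>m(x,z)\}$, where $m$ is positive, measurable,
and continuous and nonincreasing in $x$, with $m(0+,z)=\infty$. The map $T$ is
jointly measurable and is continuous in $(x,\mu)$. Moreover, $X_z(x,\mu)\to0$ as
$\mu\downarrow m(x,z)$, and $\Lambda_z(x,\mu)\to\infty$ as $\mu\to\infty$.
\end{assumption}

Let $\gG$ be the set of measurable $g\colon(0,\infty)\times\ZZ\to(0,\infty)$
that are continuous and nonincreasing in $x$, with $g(0+,z)=\infty$ and
$\|g\|:=\sup_{x,z}x\,g(x,z)<\infty$. We read $g(x',z)$ as the price of the stock
$x'$ carried out of a period. Define
\begin{equation}\label{eq:dist}
  \dist(g,h):=\sup_{x,\tilde x,z}
  \sqrt{\big[(g(x,z)-h(\tilde x,z))(x-\tilde x)\big]^+}.
\end{equation}
Its square is the supremum of the areas of rectangles, with sides parallel to the
axes, that fit between the two graphs. Although every element of $\gG$ is
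unbounded, $\dist$ is a finite metric (Lemma~\ref{l:metric}).

Given $g\in\gG$, let $Mg(x,z)$ be the value of $\mu$ that solves
\begin{equation}\label{eq:M}
  \Lambda_z(x,\mu)=g(X_z(x,\mu),z),
\end{equation}
and set
\[
  Sg(x,z):=\beta\,\EE_z\,Mg(x,z').
\]
Iterating with $S$ is time iteration on the Euler equation, with each iterate
recorded after the expectation is taken.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:rect} hold.
\begin{enumerate}
\item If $\rho=1$, or if $\rho>\beta$ and Assumption~\ref{a:div} holds, then
there is at most one equilibrium on each information structure and from each
$x_0>0$.
\item If $\rho>\beta$ and Assumptions~\ref{a:div} and~\ref{a:reg} hold, then
  \begin{enumerate}
  \item $S$ maps $\gG$ into itself and is a contraction of modulus
  $\sqrt{\beta/\rho}$ under $\dist$;
  \item $S$ has exactly one fixed point $g^*$ in $\gG$, and for all $g\in\gG$,
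  \[
    \dist(S^jg,g^*)^2\leq(\beta/\rho)^j\max\{\|g\|,\bar q\};
  \]
  \item the equilibrium exists and is given by $\mu_t=Mg^*(x_t,z_t)$.
  \end{enumerate}
\end{enumerate}
\end{theorem}

An equilibrium that depends only on the history of $\{z_t\}$ remains an
equilibrium when sunspots are added. Hence, whenever such an equilibrium is known
to exist, part (1) excludes sunspot equilibria, whether or not part (2) applies.

\subsection{Sufficient Conditions}

Assumption~\ref{a:rect} compares distant points, but it can be verified by
differentiation. Call a subset of $(0,\infty)^2$ an \emph{upper set} if it
contains every point that is coordinatewise above one of its points.

\begin{proposition}\label{p:suff}
Suppose that, for each $z$, the set $\Gamma(z)$ is an open upper set and $T_z$ is
injective and continuously differentiable. If both components of $T_z$ are
nondecreasing in $x$ and strictly increasing in $\mu$, and if the Jacobian
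determinant of $T_z$ is everywhere at least $\rho\in(0,1]$, then
Assumption~\ref{a:rect} holds.
\end{proposition}

\section{Applications}\label{s:app}

We now return to the three economies, and then use capital subsidies to show
that the restrictions on $\rho$ cannot be relaxed.

\subsection{Income Taxes and Externalities (Continued)}\label{ss:tax2}

In Section~\ref{ss:tax}, take $x=k$, let $I$ be the inverse of $u'$, and set
\[
  T_z(k,\mu)=\big(f-I(\mu/R),\ \mu/R\big),\qquad m=R\,u'(f),
\]
with $f$ and $R$ evaluated at $(k,z)$. Assumption~\ref{a:rect} is
\eqref{eq:rect1}. Assumption~\ref{a:reg} holds if, for each $z$, either
$R(0+,z)=\infty$ or $f(0+,z)=0$. Since $\mu k-\lambda k'=u'(c)(c-y)$,
Assumption~\ref{a:div} holds in each of the following cases.
\begin{itemize}
\item[(A)] $y\geq0$ and $cu'(c)$ is bounded, as it is for logarithmic utility.
\item[(B)] $u$ is bounded above, and $y(k,z)\geq e(z)>0$ for some measurable $e$
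with $\inf_z\EE_z u(e(z'))>-\infty$.
\end{itemize}
In case (B), which uses the condition of \citet{MS}, concavity gives
$u'(c)(c-y)\leq u(c)-u(e(z))$, so we can take $d(z)=\sup u-u(e(z))$.
Theorem~\ref{t:main} now yields the following.

\begin{proposition}\label{p:tax}
If \eqref{eq:ret} holds with $\rho=1$, the economy of Section~\ref{ss:tax} has
at most one equilibrium. If \eqref{eq:ret} holds with $\rho>\beta$, if {\rm(A)}
or {\rm(B)} holds, and if $R(0+,z)=\infty$ or $f(0+,z)=0$ for each $z$, then it
has exactly one, and all conclusions of Theorem~\ref{t:main} apply.
\end{proposition}

The convergence rate has a direct meaning for policies. Let $c_j$ and $c^*$ be
the consumption levels obtained at $(k,z)$ by solving \eqref{eq:M} with $S^jg$
and $g^*$. The corresponding savings differ by $c^*-c_j$, so \eqref{eq:dist}
gives $(u'(c_j)-u'(c^*))(c^*-c_j)\leq\dist(S^jg,g^*)^2$. For $u=\ln$, $y\geq0$
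and $\rho=1$, the inequality $(\ln v)^2\leq(v-1)^2/v$ turns this into
\[
  \sup_{k,z}\,|\ln c_j(k,z)-\ln c^*(k,z)|
  \leq\beta^{j/2}\max\Big\{\|g\|,\frac{\beta}{1-\beta}\Big\}^{1/2}.
\]

\subsection{Elastic Labor and Wedges (Continued)}\label{ss:rbc2}

In Section~\ref{ss:rbc}, let $\Gamma(z)$ be the set of pairs
$(k,\mu)=(k,\lambda R)$ that arise from interior allocations satisfying the
within-period conditions at $z$.

\begin{proposition}\label{p:rbc}
Under \eqref{eq:wedge}, each $(k,\mu)\in\Gamma(z)$ determines the allocation,
and the map $(k,\mu)\mapsto(k',\lambda)$ satisfies Assumption~\ref{a:rect} with
$\rho=1$. Hence the economy of Section~\ref{ss:rbc} has at most one equilibrium.
\end{proposition}

We do not assert existence here, since government spending may be infeasible.

An investment tax with gross rate $\nu(z)\geq1$ is handled by taking
$R=1-\delta+r/\nu(z)$ and multiplying both $\mu$ and $\lambda$ by $\nu(z)$. This
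rescaling preserves Assumption~\ref{a:rect}. Thus, with supermodular
preferences, the proposition covers the prototype economy of \citet{CKM} for
arbitrary efficiency and spending processes and arbitrary nonnegative labor and
investment tax rates.

\subsection{Increasing Returns (Continued)}

\begin{theorem}\label{t:bf}
Consider the economy of Section~\ref{ss:bf}.
\begin{enumerate}
\item If $\eta<1$ and $-cu''(c)/u'(c)\geq\phi$ for all $c$, there is at most one
equilibrium from each $k_0>0$.
\item If $\eta<1$ and $u=\ln$, there is exactly one, and all conclusions of
Theorem~\ref{t:main} hold with $\rho=1$.
\item If $\eta>1$, $u=\ln$, $\delta<1$ and $A,\alpha,\zeta$ are constant, there
are infinitely many equilibria from every sufficiently small $k_0>0$.
\end{enumerate}
\end{theorem}

Since $\phi<1$, the condition in (1) holds whenever relative risk aversion is at
least one. It is vacuous when $a+\eta\leq1$. Leaving aside the borderline case
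$\eta=1$, parts (2) and (3) show that the logarithmic model with partial
depreciation has a unique equilibrium for all initial conditions and shock
processes if and only if $\eta<1$.

\subsection{Capital Subsidies}

In Section~\ref{ss:tax}, let $u=\ln$ and $f=(1-\delta)k+A(z)k^a$ with $0<a<1$.
Subsidize rental income at rate $\sigma>0$, so that
$R=1-\delta+(1+\sigma)aA(z)k^{a-1}$. Then \eqref{eq:ret} holds with
$\rho=1/(1+\sigma)$, and (A) holds if $(1+\sigma)a\leq1$. If also
$\beta(1+\sigma)<1$, Proposition~\ref{p:tax} gives exactly one equilibrium. Two
examples show the limits of such results.

First, Assumption~\ref{a:div} cannot be dropped for any $\rho\in(\beta,1)$. Take
$u=\ln$, $f=Ak$ and $R=A/\rho$, so that $\beta R<A$. For every
$c_0\in(0,(A-\beta R)k_0]$, the path
\[
  c_t=c_0(\beta R)^t,\qquad
  k_t=A^t\Big(k_0-\frac{c_0}{A-\beta R}\Big)+\frac{c_t}{A-\beta R}
\]
is positive and satisfies the resource constraint and the Euler equation.
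Moreover, $\beta^tk_{t+1}/c_t\leq\rho^tAk_0/c_0\to0$. Each of these paths is
therefore an equilibrium.

Second, the threshold $\beta$ cannot be lowered, even under
Assumption~\ref{a:div}. Take $u=\ln$, $R=1/\beta$ and $f=Ak+1$ with $0<A<1$, so
that $\rho=\beta A$. Restrict $\Gamma$ to allocations with $k\leq1/(1-A)$ and
$c\in[1/2,1]$. On this set $\mu k$ is bounded, so Assumptions~\ref{a:rect}
and~\ref{a:div} both hold. Yet from any $k_0\leq1/(1-A)$, every constant
consumption level in $[1/2,1]$ is an equilibrium.

\section{Appendix}

Assumption~\ref{a:rect} implies that any two points of $\Gamma(z)$ satisfy
\begin{equation}\label{eq:plus}
  \rho\,[\Delta\mu\,\Delta x]^+\leq[\Delta\lambda\,\Delta x']^+ .
\end{equation}
Indeed, if the left side is positive, the points can be labeled so that
$\Delta x>0$ and $\Delta\mu>0$.

\begin{proof}[Proof of Theorem~\ref{t:main}, part {\rm(1)}]
Take two equilibria from $x_0$ on the same information structure, and put
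\[
  q_t:=\lambda_tx_{t+1},\qquad
  \tilde q_t:=\tilde\lambda_t\tilde x_{t+1},\qquad
  \Phi_t:=[\Delta\lambda_t\,\Delta x_{t+1}]^+ .
\]
All prices and stocks are positive, so $\Phi_t\leq q_t+\tilde q_t$. The
conditional expectations in \eqref{eq:eq} are finite and $\Delta x_{t+1}$ is
$\fF_t$-measurable. Jensen's inequality and \eqref{eq:plus} therefore give
\[
  \Phi_t=\beta\big[\EE_t\,\Delta\mu_{t+1}\Delta x_{t+1}\big]^+
  \leq\beta\,\EE_t[\Delta\mu_{t+1}\Delta x_{t+1}]^+
  \leq\frac\beta\rho\,\EE_t\Phi_{t+1}.
\]
Hence, for all $t$ and $j$,
\begin{equation}\label{eq:iter}
  \EE\Phi_t\leq(\beta/\rho)^j\,\EE(q_{t+j}+\tilde q_{t+j}).
\end{equation}
If $\rho=1$, the right side tends to zero as $j\to\infty$, by transversality.

Suppose instead that $\rho>\beta$ and Assumption~\ref{a:div} holds. Then
\[
  q_t=\beta\,\EE_t\,\mu_{t+1}x_{t+1}\leq\beta\,\EE_tq_{t+1}+\beta\bar d .
\]
Iteration gives $q_t\leq\bar q+\beta^j\EE_tq_{t+j}$, so
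$\EE(q_t-\bar q)^+\leq\beta^j\EE q_{t+j}\to0$. Thus $q_t\leq\bar q$ almost
surely, and likewise $\tilde q_t\leq\bar q$. The right side of \eqref{eq:iter}
again tends to zero.

In both cases $\Phi_t=0$ almost surely for every $t$. Suppose that
$x_t=\tilde x_t$ almost surely, as is true at $t=0$. On the event
$\{\mu_t\neq\tilde\mu_t\}$, Assumption~\ref{a:rect} gives $\Phi_t>0$, so this
event is null. Applying $T_{z_t}$ yields $\lambda_t=\tilde\lambda_t$ and
$x_{t+1}=\tilde x_{t+1}$ almost surely. The claim follows by induction.
\end{proof}

Part (2) uses two lemmas.

\begin{lemma}\label{l:metric}
The function $\dist$ is a metric on $\gG$, and
$\dist(g,h)^2\leq\max\{\|g\|,\|h\|\}$.
\end{lemma}

\begin{proof}
We suppress $z$. Symmetry follows by exchanging $x$ and $\tilde x$. A positive
product in \eqref{eq:dist} is at most $xg(x)$ if $x>\tilde x$, and at most
$\tilde xh(\tilde x)$ otherwise. This gives the bound. Monotonicity gives
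$\dist(g,g)=0$. If $g(x)>h(x)$ for some $x$, then $g(x)>h(\tilde x)$ for some
$\tilde x<x$ by continuity, so $\dist(g,h)>0$.

For the triangle inequality, fix $f\in\gG$ and a positive product
$Q=(g(x)-h(\tilde x))(x-\tilde x)$. By symmetry we may take $x>\tilde x$. For
$s\in[0,1]$, let
\[
  x_s=\tilde x+s(x-\tilde x)
  \quad\text{and}\quad
  l_s=h(\tilde x)+s(g(x)-h(\tilde x)).
\]
If $f(x_s)=l_s$ for some $s$, then $s^2Q\leq\dist(f,h)^2$ and
$(1-s)^2Q\leq\dist(g,f)^2$. Otherwise, continuity implies that either
$f(\tilde x)<h(\tilde x)$, in which case $Q\leq\dist(g,f)^2$, or $f(x)>g(x)$, in
which case $Q\leq\dist(f,h)^2$. In all cases
$\sqrt Q\leq\dist(g,f)+\dist(f,h)$.
\end{proof}

\begin{lemma}\label{l:M}
Let Assumptions~\ref{a:rect}--\ref{a:reg} hold and let $g\in\gG$. Then $Mg$ is
well defined, measurable, and continuous and nonincreasing in $x$, with
\begin{equation}\label{eq:Mb}
  m(x,z)<Mg(x,z)\leq(\|g\|+d(z))/x .
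\end{equation}
Moreover, $g\leq h$ in $\gG$ implies $Mg\leq Mh$.
\end{lemma}

\begin{proof}
Let $E(x,\mu,z):=\Lambda_z(x,\mu)-g(X_z(x,\mu),z)$. This function is continuous
in $(x,\mu)$ and strictly increasing in $\mu$. It tends to $-\infty$ as
$\mu\downarrow m(x,z)$ and to $\infty$ as $\mu\to\infty$. Hence it has exactly
one zero $Mg(x,z)$, and raising $g$ cannot lower that zero.

For each constant $\mu$, the set $\{Mg<\mu\}$ equals $\{m<\mu,\ E>0\}$ and is
therefore measurable. If $m(x,z)<\mu_1<Mg(x,z)<\mu_2$, then the signs of $E$ at
$\mu_1$ and $\mu_2$ persist under small changes in $x$. This proves continuity.

The map $T_z$ carries the graph of $Mg(\cdot,z)$ into the graph of the
nonincreasing function $g(\cdot,z)$. If $x>\tilde x$ and
$Mg(x,z)>Mg(\tilde x,z)$, Assumption~\ref{a:rect} would place one point of the
latter graph strictly above another in both coordinates, which is impossible.
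Thus $Mg$ is nonincreasing. Finally, Assumption~\ref{a:div} gives
$x\,Mg(x,z)\leq x'g(x',z)+d(z)\leq\|g\|+d(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, part {\rm(2)}]
Letting $\mu\downarrow m(x,z)$ in Assumption~\ref{a:div} shows that
$x\,m(x,z)\leq d(z)$. Hence $g_0(x,z):=\beta\EE_z m(x,z')$ satisfies
$\|g_0\|\leq\beta\bar d\leq\bar q$. It is continuous in $x$ by dominated
convergence, and $g_0(0+,z)=\infty$ by monotone convergence. Thus $g_0\in\gG$.

For $g\in\gG$, Lemma~\ref{l:M} and dominated convergence show that $Sg$ is
measurable, and continuous and nonincreasing in $x$. By \eqref{eq:Mb},
\begin{equation}\label{eq:Sb}
  Sg\geq g_0\quad\text{and}\quad\|Sg\|\leq\beta(\|g\|+\bar d).
\end{equation}
Hence $Sg\in\gG$.

Now fix $g,h\in\gG$ and $x,\tilde x>0$. The images under $T_{z'}$ of
$(x,Mg(x,z'))$ and $(\tilde x,Mh(\tilde x,z'))$ lie on the graphs of
$g(\cdot,z')$ and $h(\cdot,z')$ respectively. By \eqref{eq:plus} and
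\eqref{eq:dist},
\[
  \rho\,\big(Mg(x,z')-Mh(\tilde x,z')\big)(x-\tilde x)\leq\dist(g,h)^2 .
\]
Apply $(\beta/\rho)\EE_z$ and take the supremum over $x,\tilde x,z$. This gives
$\dist(Sg,Sh)^2\leq(\beta/\rho)\dist(g,h)^2$ and proves (a).

We construct the fixed point directly, so completeness is not needed. Let
$g_j:=S^jg_0$ and $h_j:=Mg_j$. By \eqref{eq:Sb} and Lemma~\ref{l:M}, both
sequences are nondecreasing, $\|g_j\|\leq\bar q$, and
$h_j\leq(\bar q+d)/x$. Let $g^*$ and $h^*$ be their pointwise limits. These are
measurable and nonincreasing in $x$, with $\|g^*\|\leq\bar q$ and
$g^*(x,z)=\beta\EE_z h^*(x,z')$.

We claim that $h^*$ is continuous in $x$. Fix $z$, suppress it, and suppose that
$h^*(x-)>h^*(x+)$. Since $h^*(x+)\geq h_0(x)>m(x)$, both $(x,h^*(x-))$ and
$(x,h^*(x+))$ lie in the open set $\Gamma$. Write $\gg$ for strict inequality in
both coordinates. Assumption~\ref{a:rect} gives
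$T(x,h^*(x-))\gg T(x,h^*(x+))$. By continuity of $T$, there are $x_1<x<x_2$ with
$T(x_1,h^*(x_1))\gg T(x_2,h^*(x_2))$. Consequently,
\[
  T(x_1,h_j(x_1))\gg T(x_2,h_j(x_2))\quad\text{for large } j .
\]
Both of these points lie on the graph of the nonincreasing function $g_j$, which
is a contradiction.

Dominated convergence now shows that $g^*$ is continuous in $x$, so
$g^*\in\gG$. By Dini's theorem, $g_j(\cdot,z)\to g^*(\cdot,z)$ locally uniformly.
We can therefore pass to the limit in $\Lambda_z(x,h_j)=g_j(X_z(x,h_j),z)$,
obtaining $h^*=Mg^*$ and hence $Sg^*=g^*$. Uniqueness of the fixed point and the
bound in (b) follow from (a) and Lemma~\ref{l:metric}.

For (c), define $\mu_t=Mg^*(x_t,z_t)$ and
$(x_{t+1},\lambda_t)=T_{z_t}(x_t,\mu_t)$ recursively. Then
\[
  \lambda_t=g^*(x_{t+1},z_t)=Sg^*(x_{t+1},z_t)=\beta\,\EE_t\,\mu_{t+1},
\]
and $\lambda_tx_{t+1}\leq\bar q$ gives transversality. This process is an
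equilibrium, and by part (1) it is the only one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:suff}]
Take points of $\Gamma(z)$ with $x\geq\tilde x$ and $\mu>\tilde\mu$. The
rectangle $Q=[\tilde x,x]\times[\tilde\mu,\mu]$ lies in $\Gamma(z)$.
Monotonicity gives $\Delta x'>0$, $\Delta\lambda>0$ and
$T_z(Q)\subset[\tilde x',x']\times[\tilde\lambda,\lambda]$. By the change of
variables formula,
\[
  \Delta\lambda\,\Delta x'\geq\operatorname{area}T_z(Q)
  =\int_Q\det DT_z\geq\rho\,\Delta\mu\,\Delta x . \qedhere
\]
\end{proof}

For Proposition~\ref{p:rbc} we need three properties of household choice.

\begin{lemma}\label{l:frisch}
Let $(c,n)$ and $(\tilde c,\tilde n)$ solve \eqref{eq:frisch} at
$(\lambda,\omega)$ and $(\tilde\lambda,\tilde\omega)$.
\begin{enumerate}
\item $J:=\Delta(\lambda\omega)\Delta n-\Delta\lambda\,\Delta c\geq0$, strictly
if the solutions differ. In particular, $n(\lambda,\omega)$ is nondecreasing in
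both arguments.
\item If $\lambda>\tilde\lambda$ and $\omega\geq\tilde\omega$, then
$\Delta n\geq0$ and $\Delta c<\omega\,\Delta n$.
\item If $U$ is supermodular, $\lambda>\tilde\lambda$ and $n>\tilde n$, then
$\Delta(\lambda\omega)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding the two optimality inequalities gives $J\geq0$, with strictness from
strict concavity. Setting $\lambda=\tilde\lambda$ shows that hours are
nondecreasing in $\omega$. They are nondecreasing in $\lambda$ by assumption.
This proves (1) and the first claim in (2).

The function $\pi$ is convex in each argument separately. It has subgradient
$\omega n-c$ in $\lambda$ and subgradient $\lambda n$ in $\omega$. Under the
hypotheses of (2), it follows that
\begin{align*}
  (\omega n-c)\Delta\lambda
  &\geq\pi(\lambda,\omega)-\pi(\tilde\lambda,\omega)\\
  &=\pi(\lambda,\tilde\omega)-\pi(\tilde\lambda,\tilde\omega)
    +\int_{\tilde\omega}^{\omega}
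      \big[\lambda\,n(\lambda,s)-\tilde\lambda\,n(\tilde\lambda,s)\big]\,ds\\
  &>(\tilde\omega\tilde n-\tilde c)\Delta\lambda
    +\tilde n\,\Delta\omega\,\Delta\lambda .
\end{align*}
The last step uses $n(\lambda,s)\geq n(\tilde\lambda,s)\geq\tilde n$. It is
strict because $U_c(\tilde c,\tilde n)=\tilde\lambda\neq\lambda$, so that
$(\tilde c,\tilde n)$ is not optimal at $(\lambda,\tilde\omega)$. Dividing by
$\Delta\lambda$ gives $\Delta c<\omega\Delta n$.

For (3), suppose that $\Delta(\lambda\omega)\leq0$. Since $J>0$, we must have
$c<\tilde c$. Strict optimality of the two solutions against changes in hours
alone gives
\[
  U(c,n)-U(c,\tilde n)>-\lambda\omega\,\Delta n
  \geq-\tilde\lambda\tilde\omega\,\Delta n
  >U(\tilde c,n)-U(\tilde c,\tilde n),
\]
which contradicts supermodularity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rbc}]
Fix $z$ and two allocations with $k\geq\tilde k$. As functions of $k/n$, the
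rental rate is nonincreasing and the wage is nondecreasing. Concavity of $F$
gives
\begin{equation}\label{eq:conc}
  r\,\Delta k+w\,\Delta n\leq\Delta F\leq\tilde r\,\Delta k+\tilde w\,\Delta n .
\end{equation}

\emph{Case 1: $k/n\geq\tilde k/\tilde n$ and $\mu>\tilde\mu$.} Here
$R\leq\tilde R$ and $w\geq\tilde w$. Hence $\lambda>\tilde\lambda$ and
$\Delta\mu\leq R\,\Delta\lambda$. Lemma~\ref{l:frisch}(2) gives
$\Delta c<\theta w\,\Delta n\leq w\,\Delta n$. By \eqref{eq:conc} and
\eqref{eq:wedge},
\[
  \Delta k'>(1-\delta+r)\Delta k\geq R\,\Delta k .
\]
Thus \eqref{eq:rect1} holds with $\rho=1$.

\emph{Case 2: $k/n<\tilde k/\tilde n$.} Here $n>\tilde n$, $w\leq\tilde w$ and
$r\geq\tilde r$. Lemma~\ref{l:frisch}(1) forces $\lambda>\tilde\lambda$. Since
$R\geq\tilde R$, we also get $\mu>\tilde\mu$. Multiply the first inequality in
\eqref{eq:conc} by $\lambda$, the second by $\tilde\lambda$, and subtract:
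\[
  \Delta\lambda\,\Delta F\geq\Delta(\lambda r)\Delta k+\Delta(\lambda w)\Delta n .
\]
Since $\Delta F\geq0$ and $\vartheta\leq1$, we have
$\Delta k'\geq(1-\delta)\Delta k+\vartheta\,\Delta F-\Delta c$. Therefore
\[
  \Delta\lambda\,\Delta k'
  \geq\big[(1-\delta)\Delta\lambda+\vartheta\,\Delta(\lambda r)\big]\Delta k
  +\big[\vartheta\,\Delta(\lambda w)\Delta n-\Delta\lambda\,\Delta c\big].
\]
The first bracket equals
$\Delta\mu+\lambda\Theta(r)-\tilde\lambda\Theta(\tilde r)$, which is at least
$\Delta\mu$ by \eqref{eq:wedge}. The second bracket equals $J$ if
$\vartheta=\theta$. If $U$ is supermodular, it is at least $J$, because
$\vartheta\geq\theta$ and $\Delta(\lambda w)>0$ by Lemma~\ref{l:frisch}(3). As
$J>0$, we obtain $\Delta\lambda\,\Delta k'>\Delta\mu\,\Delta k\geq0$. Again
\eqref{eq:rect1} holds with $\rho=1$.

Finally, suppose that $k=\tilde k$ and $\mu=\tilde\mu$. Case 2 cannot occur under
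either labeling, so $n=\tilde n$. Then $r$, $w$, $R$, $\lambda$ and $c$ agree in
turn. Hence $T_z$ is well defined, and Theorem~\ref{t:main}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bf}]
For (1), we verify Proposition~\ref{p:suff} in the units \eqref{eq:units}. Fix
$z$, let $I$ be the inverse of $u'$, and put $p:=\ell k^\phi$ and $V:=Y/k$. By
\eqref{eq:avg},
\[
  V=Bp^{\varepsilon}k^{-\varepsilon(\phi-\phi_0)}
  \quad\text{and}\quad
  \mu=p\,(1-\delta+\alpha V).
\]
For fixed $k$, the variable $\mu$ rises from $0$ to $\infty$ with positive
derivative in $p$. Hence $p$ is a continuously differentiable function of
$(k,\mu)\in(0,\infty)^2$. It is strictly increasing in $\mu$ and nondecreasing in
$k$, and it does not depend on $k$ when $\phi=\phi_0$. Define $k'$ by the
resource constraint, and let $\Gamma(z)$ be the open set where $k'>0$.

If $\phi=0$, then $\lambda=\ell=p$. Also, $k'=(1-\delta)k+Y-I(\ell)$ is strictly
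increasing in $k$ and $\ell$, because $Y=Bk^{a/(1-\eta)}\ell^\varepsilon$. If
$\phi>0$, then
\[
  \frac{k'}{k}=1-\delta+Bp^\varepsilon-\frac{I(pk^{-\phi})}{k},
  \qquad x'=x\Big(\frac{k'}k\Big)^{1-\phi},
  \qquad \lambda=p\Big(\frac{k'}k\Big)^{\phi}.
\]
The elasticity of $I(pk^{-\phi})/k$ in $k$ is $\phi/\gamma-1\leq0$, where
$\gamma$ is relative risk aversion at $c$. Thus $k'/k$ is nondecreasing in $k$
and strictly increasing in $p$. In both cases $\Gamma(z)$ is an upper set and
$T_z$ has the required monotonicity.

The map $T_z$ is injective, since $(x',\lambda)$ determines $(k',\ell)$, and $k'$
is strictly increasing in $k$ at fixed $\ell$. To compute its Jacobian, write
$T_z=\Psi\circ T_2\circ T_1^{-1}\circ\Psi^{-1}$, where
\[
  \Psi(k,v)=(k^{1-\phi},vk^\phi),\qquad
  T_1(k,\ell)=(k,\ell R),\qquad
  T_2(k,\ell)=(k',\ell).
\]
The Jacobian determinant of $\Psi$ is the constant $1-\phi$, so
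\[
  \det DT_z=\frac{\det DT_2}{\det DT_1}
  =\frac{1-\delta+aV/(1-\eta)}{1-\delta+\alpha V/(1-\eta)}\geq1 .
\]
Assumption~\ref{a:rect} therefore holds with $\rho=1$, which proves (1).

For (2), note that $\mu x-\lambda x'=\ell\,(c-(1-\alpha)Y)\leq1$, so
Assumption~\ref{a:div} holds with $d\equiv1$. Moreover,
$k'/k=1-\delta+V-1/(px)$ rises from $-\infty$ to $\infty$ with positive
derivative in $\mu$. Its zero $m(x,z)$ is measurable, and is continuous in $x$
by the implicit function theorem. It is nonincreasing in $x$ because $\Gamma(z)$
is an upper set. At this zero $px(1-\delta+V)=1$, so
\[
  x\,m(x,z)=px(1-\delta+\alpha V)\geq\alpha(z),
\]
and hence $m(0+,z)=\infty$. Finally, $x'\to0$ as $\mu\downarrow m$, and
$\lambda=p(k'/k)^\phi\to\infty$ as $\mu\to\infty$. Thus Assumption~\ref{a:reg}
holds and Theorem~\ref{t:main}(2) applies.

For (3), we use the two branches of labor market equilibrium, as in \citet{CH}.
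Put $v_t:=Y_t/c_t$, $q_t:=k_{t+1}/c_t$, $\bar A:=A\zeta^\eta$ and
$\kappa(k):=(1-\delta)k^{1-a}/\bar A$. Any $k_t,v_t>0$ determine hours, output and
consumption consistent with the labor condition and the technology, namely
$n_t^{1+\chi}=\zeta v_t$, $Y_t=\bar Ak_t^av_t^\eta$ and $c_t=Y_t/v_t$. The
resource constraint and the Euler equation become
\begin{align}
  q_t+1&=\kappa(k_t)v_t^{1-\eta}+v_t, \label{eq:br}\\
  q_t&=\beta\big(q_{t+1}+1-(1-\alpha)v_{t+1}\big). \label{eq:be}
\end{align}
Let $K:=[\alpha\beta,\beta/(1-\beta)]$ and define $\hat k$ by
$\kappa(\hat k)=\alpha\beta$. Suppose that $k_t<\hat k$ and $q_t\in K$. The right
side of \eqref{eq:br} is strictly convex in $v_t$, tends to infinity at $0$ and
$\infty$, and is below $q_t+1$ at $v_t=1$. So \eqref{eq:br} has two roots
\[
  0<v^-<1<v^+<q_t+1\leq1/(1-\beta),
\]
each continuous in $(k_t,q_t)$. At either root, $k_{t+1}=q_tc_t>0$. At $v^-$,
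consumption exceeds output, so $k_{t+1}<k_t$. At $v^+$, we have
$k_{t+1}\leq k_t+\bar Ak_t^a(1-\beta)^{-\eta}$.

Take $k_0$ so small that $k_0+\bar Ak_0^a(1-\beta)^{-\eta}<\hat k$, and fix a
date $t_0$. Given any sequence $q\in K^{\mathbb N}$, generate $\{(k_t,v_t)\}$ by
choosing $v^+$ at $t_0$ and $v^-$ at every other date. The preceding bounds keep
$k_t$ below $\hat k$, so this is well defined. Let $\hat q_t$ be the right side
of \eqref{eq:be}. Since $0<v_{t+1}<q_{t+1}+1$, we have
\[
  \alpha\beta\leq\hat q_t\leq\beta(q_{t+1}+1)\leq\beta/(1-\beta).
\]
Each $\hat q_t$ is a continuous function of finitely many coordinates of $q$.
Hence $q\mapsto\hat q$ is a continuous self-map of $K^{\mathbb N}$, which is
convex and compact in the product topology. By the Schauder--Tychonoff theorem,
it has a fixed point. The resulting path satisfies \eqref{eq:br} and
\eqref{eq:be}, and it satisfies transversality because $q$ is bounded. Along this
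equilibrium, $v_t>1$ exactly when $t=t_0$. Different choices of $t_0$ therefore
give different equilibria.
\end{proof}

The last lemma is not needed for the preceding proofs. It explains why
transversality belongs in the definition of equilibrium, and it follows the
argument of \citet{Kam}.

\begin{lemma}\label{l:tvc}
Let $U$ be concave, increasing and differentiable in $c$. Suppose that a plan is
optimal subject to \eqref{eq:bc}, where $y_t\geq0$ includes labor income. If
$\EE\sum_t\beta^t|U(\xi c_t,n_t)|<\infty$ for $\xi=1$ and for some
$\xi\in(0,1)$, then $\beta^t\,\EE\,U_c(c_t,n_t)k_{t+1}\to0$.
\end{lemma}

\begin{proof}
Fix such a $\xi<1$, a date $s$ and $\epsilon\in(0,1-\xi)$. Keep hours fixed and
multiply $k_{t+1}$ by $1-\epsilon$ for all $t\geq s$. Consumption becomes
$c_s+\epsilon k_{s+1}$ at date $s$, and
$(1-\epsilon)c_t+\epsilon y_t\geq(1-\epsilon)c_t$ afterwards. By optimality and
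concavity,
\[
  \beta^s\,\EE\,\frac{U(c_s+\epsilon k_{s+1},n_s)-U(c_s,n_s)}{\epsilon}
  \leq\EE\sum_{t>s}\beta^t\,\frac{U(c_t,n_t)-U(\xi c_t,n_t)}{1-\xi}.
\]
As $\epsilon\downarrow0$, the left side increases to
$\beta^s\,\EE\,U_c(c_s,n_s)k_{s+1}$. The right side tends to zero as
$s\to\infty$.
\end{proof}

\end{document}
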